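# The maximum diversity theorem without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leinster and Meckes proved that the maximum diversity of a symmetric similarity matrix is independent of the order $q$, and that one distribution attains it for every $q$. Leinster and Roff extended this to continuous symmetric kernels on compact spaces. Both conclusions fail without symmetry. We find the sharp form of the theorem for arbitrary measurable kernels satisfying $K(x,y)\ge\theta K(y,x)$. The maxima of different orders differ by a factor of at most $\log(1/\theta)/(1-\theta)$. With no symmetry assumption, the maxima of orders $q>0$ and $\infty$ differ by a factor of at most $q^{1/(q-1)}$. Both constants are optimal. We also determine how nearly one distribution can maximize all orders, exactly for $\theta\ge 1/41$ and asymptotically as $\theta\to0$.

## 1. Introduction

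### Definitions

A *system* consists of a measurable space $X$, a jointly measurable kernel $K:X\times X\to[0,\infty]$, and a nonempty family $\mathcal P$ of probability measures on $X$. We require that any probability measure with bounded density with respect to a member of $\mathcal P$ belongs to $\mathcal P$. The default is all probability measures. Radon probability measures are another example.

For a random variable $V$ with values in $[0,\infty]$, put
$$m_q(V)=(\mathbb E V^{q-1})^{1/(q-1)},\qquad m_1(V)=\exp\mathbb E\log V,\qquad m_\infty(V)=\operatorname{ess\,sup}V,$$
with $m_1(V)=\infty$ if $\mathbb E\log^+V=\infty$. Regard $K\mu(x)=\int K(x,y)\,d\mu(y)$ as a random variable under $\mu$. The Leinster–Cobbold diversity [1] of order $q\in[0,\infty]$ and its maximum are
$$D_q(\mu)=\frac1{m_q(K\mu)},\qquad M_q=\sup_{\mu\in\mathcal P}D_q(\mu).$$
Both are nonincreasing in $q$, by Jensen's inequality.

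For $0\le\theta\le1$, call $K$ *$\theta$-symmetric* if $K(x,y)\ge\theta K(y,x)$ for all $x,y$. Thus $\theta=1$ means symmetric, and $\theta=0$ imposes no condition.

### Previous results

Leinster and Meckes [2, Theorem 6.1], following Leinster [3], treated finite symmetric nonnegative matrices with positive diagonal. They proved that $M_q$ is independent of $q$ and that one distribution attains every $M_q$. The strongest extension I know is that of Leinster and Roff [4, Theorem 7.1]. It gives the same conclusions for a continuous, finite, symmetric kernel with positive diagonal on a compact Hausdorff space. For positive symmetric lower semicontinuous kernels on compact sets, the single equality $M_2=M_\infty$ is classical potential theory [5].

Both conclusions fail for a nonsymmetric $2\times2$ matrix [2, Example 8.3]. Leinster and Meckes call this an important restriction, since nonsymmetric kernels arise from phylogenetic trees and asymmetric metrics. In the setting of [4], comparing $K$ with $\max(K,K^T)$ gives $M_0\le M_\infty/\theta$. Such symmetrization is also standard in potential theory [6]. For directed graphs, [7, Lemma 5] bounds $D_0(p)$ by the independence number times a logarithm depending on the number of vertices and on $\min_i p_i$.

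### New results

Let $U=\theta+(1-\theta)\omega$, where $\omega$ is uniform on $[0,1]$, and define
$$c_q=c_q(\theta)=\frac1{m_q(U)}=\left(\frac{1-\theta^q}{q(1-\theta)}\right)^{1/(1-q)}.$$
The last expression is read as a limit where necessary. In particular,
$$c_0=\frac{\log(1/\theta)}{1-\theta},\qquad c_2=\frac2{1+\theta},\qquad c_\infty=1,\qquad c_q(1)=1,\qquad c_q(0)=q^{1/(q-1)}.$$

**Theorem 1.** *Let $0\le\theta\le1$ and $0\le q\le\infty$, with $(q,\theta)\ne(0,0)$. Every $\theta$-symmetric system satisfies*
$$M_\infty\le M_q\le c_q(\theta)\,M_\infty .$$
*More generally, for $q\le r\le\infty$,*
$$M_r\le M_q\le\frac{c_q(\theta)}{c_r(\theta)}\,M_r \tag{1}$$
*whenever $r=\infty$, or $q\le2\le r$, or $\theta=0$. All these constants are best possible, even for finite matrices $e^{-d(i,j)}$ with $d\ge0$ vanishing on the diagonal and satisfying the triangle inequality.*

So $1/\theta$ is replaced by the optimal constant, which grows only like $\log(1/\theta)$. For every kernel, the maximum entropies $\log M_q$ of orders $q\ge1$ lie within $1$ of each other, since $c_1(0)=e$.

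The second theorem concerns simultaneous maximization. For $(s,\theta)\ne(0,0)$, put
$$\operatorname{loss}_s(\mu)=\sup_{s\le q\le\infty}\frac{M_q}{D_q(\mu)},\qquad \Gamma_s(\theta)=\sup\,\inf_{\mu\in\mathcal P}\operatorname{loss}_s(\mu),$$
where the last supremum is over all $\theta$-symmetric systems with $0<M_\infty<\infty$.

**Theorem 2.**

(a) *For $0<\theta\le1$ and $0\le s\le2$,*
$$\sqrt{c_s}\le\Gamma_s(\theta)\le\max\{\sqrt{c_s},\,c_s/c_2\}.$$
*Moreover, $\Gamma_s(\theta)=\sqrt{c_s}$ if and only if $c_s\le c_2^2$. This condition holds whenever $s\ge1/2$ or $\theta\ge1/41$.*

(b) *For $0<s<\infty$, we have $\Gamma_s(0)=\sqrt{c_s(0)}$.*

(c) *As $\theta\to0$, we have $\Gamma_0(\theta)=(1+o(1))\sqrt{\log(1/\theta)}$.*

For example, with no symmetry assumption, one distribution comes within any factor greater than $\sqrt e$ of the maximum for all $q\ge1$ at once, and $\sqrt e$ cannot be lowered.

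The case $\theta=1$ contains and extends the theorems of [2] and [4].

**Corollary 3.** *For every symmetric system, $M_q$ has a value $M$ independent of $q\in[0,\infty]$. If $0<M<\infty$, a measure maximizing one order $q>0$ maximizes all orders. A common maximizer exists if $X$ is compact Hausdorff, $\mathcal P$ consists of the Radon probability measures, and $K$ is the limit of an increasing sequence of finite continuous kernels.*

The last assertion covers, for instance, Riesz kernels on compact subsets of $\mathbb R^n$.

The proofs use several familiar devices. Comparison by the functions $(x-y)_+$ goes back to Hardy, Littlewood, Pólya and Karamata. Randomly shifted geometric grids are standard in approximation algorithms. The order-2 estimate in Proposition 5 resembles Landau's inequalities for tournament scores. The case $\theta=0$ refines the elementary capacitary estimate $\mu\{K\mu\le t\}\le tM_\infty$, a form of which is used in [6]. The main steps are Propositions 6 and 7. We do not use the theorems of [2] or [4].

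## 2. Positive matrices

In this section $Z$ is a finite $\theta$-symmetric matrix with entries in $(0,\infty)$. For a probability vector $p$, write $u=Zp$, regarded as a random variable under $p$. For $\nu\ge0$, write $|\nu|=\sum_i\nu_i$. For finite $q$, the function $D_q$ is continuous and so attains its maximum. Multiplying $Z$ by a constant divides all diversities by that constant.

For finite $q$, let
$$\psi_q(x)=\int_1^x t^{q-2}\,dt .$$
This function is strictly increasing, and $\psi_q(m_q(V))=\mathbb E\psi_q(V)$.

**Lemma 4.** *Let $0<s<\infty$. Let $V,W$ be bounded positive random variables with $\psi_s(V)$ and $\psi_s(W)$ integrable. If*
$$\mathbb E(\psi_s(V)-y)_+\le\mathbb E(\psi_s(W)-y)_+\quad\text{for all real }y,$$
*then $m_r(V)\le m_r(W)$ for all $r\in[s,\infty]$.*

*Proof.* For $r=s$, add $y$ to both sides and let $y\to-\infty$. For $s<r<\infty$, use
$$\psi_r(x)=(r-s)\int_0^\infty\Big[(\psi_s(x)-\psi_s(z))_+-(-\psi_s(z))_+\Big]z^{r-s-1}\,dz .$$
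This holds because the bracket equals $\int_1^x\mathbf 1_{t>z}\,t^{s-2}dt$. The bracket has the sign of $x-1$, and $|\psi_r|\le|\psi_s|$ on $(0,1]$, so Fubini's theorem applies. It gives $\mathbb E\psi_r(V)\le\mathbb E\psi_r(W)$. Finally let $r\to\infty$. ∎

### 2.1 The profile of a maximizer

**Proposition 5.** *Suppose that $s=2$, or that $\theta=0$ and $0<s<\infty$. If $p$ maximizes $D_s$, then*
$$D_r(p)\ge\frac{c_r}{c_s}M_s\qquad(s\le r\le\infty).$$

*Proof.* Scale so that $M_s=c_s$. It suffices to show, for every index set $B$, with $t=p(B)$, that
$$\sum_{i\in B}p_i\psi_s(u_i)\le\int_{1-t}^1\psi_s(\theta+(1-\theta)\omega)\,d\omega. \tag{2}$$
Indeed, taking $B=\{i:\psi_s(u_i)>y\}$ and subtracting $ty$ gives $\mathbb E(\psi_s(u)-y)_+\le\mathbb E(\psi_s(U)-y)_+$, and Lemma 4 applies. Let $p_B=p\mathbf 1_B$ and $p'=p-p_B$.

*Case $s=2$.* Put $A=(1+\theta)/2$ and $S=(Z+Z^T)/2$. Then $\nu^TS\nu\ge A|\nu|^2$ for all $\nu\ge0$, with equality at $p$. First-order optimality gives $(Sp)_i=A$ on the support of $p$. Hence
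$$p_B^TSp'=At-p_B^TSp_B\le At(1-t).$$
The matrix $Z-S$ is antisymmetric and is entrywise at most $\frac{1-\theta}{1+\theta}S$. Therefore
$$\sum_{i\in B}p_iu_i=At+p_B^T(Z-S)p'\le At+\frac{1-\theta}2t(1-t)=\int_{1-t}^1(\theta+(1-\theta)\omega)\,d\omega .$$
Since $\psi_2(x)=x-1$, this is (2).

*Case $\theta=0$.* If $t<1$, the probability vector $p'/(1-t)$ has order-$s$ diversity at most $c_s$, and $Zp'\le u$. So the mean $m_s$ of $u$ under $p'/(1-t)$ is at least $(1-t)/c_s=m_s((1-t)U)$. Equivalently,
$$\sum_{i\notin B}p_i\psi_s(u_i)\ge\int_0^{1-t}\psi_s(\omega)\,d\omega .$$
This also holds for $t=1$. Subtracting it from the equality $\mathbb E\psi_s(u)=\int_0^1\psi_s$ gives (2). ∎

### 2.2 Orders below 2

**Proposition 6.** *If $0<\theta<1$ and $0\le q\le2$, then $M_q\le(c_q/c_2)M_2$.*

*Proof.* Scale so that $M_2=c_2$. With $A=(1+\theta)/2$, we have $\nu^TZ\nu\ge A|\nu|^2$ for all $\nu\ge0$. Fix any probability vector $p$. We must show that $\mathbb E\psi_q(u)\ge\mathbb E\psi_q(U)$.

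*Step 1: geometric reweighting.* Let $f_i>0$ be numbers such that $f_j<f_i$ implies $f_j\le\theta f_i$. Put $\nu_i=f_ip_i$. Then
$$\sum_ip_if_i^2u_i-\nu^TZ\nu=\sum_{i,j:\,f_i>f_j}p_ip_j(f_i-f_j)(f_iZ_{ij}-f_jZ_{ji})\ge0,$$
because $f_iZ_{ij}\ge\theta f_iZ_{ji}\ge f_jZ_{ji}$ in each term. Consequently
$$\sum_ip_i(2Af_i-f_i^2u_i)\le2A|\nu|-A|\nu|^2\le A. \tag{3}$$

*Step 2: a family of inequalities that are tight for $U$.* For $\sigma\in(\theta,1]$ and $x>0$, let $f_\sigma(x)$ be the reciprocal of the least element of $\{\sigma\theta^k:k\in\mathbb Z\}$ that is at least $x$. Put
$$\phi_\sigma(x)=2Af_\sigma(x)-xf_\sigma(x)^2 .$$
This is the continuous piecewise linear interpolant of $\theta/x$ at the points $\sigma\theta^k$. Off those points, $\phi_\sigma'=-f_\sigma^2$.

We have $f_\sigma=1/\sigma$ on $(\theta,\sigma]$ and $f_\sigma=\theta/\sigma$ on $(\sigma,1]$. Thus
$$\mathbb Ef_\sigma(U)=\frac{\sigma-\theta+\theta(1-\sigma)}{\sigma(1-\theta)}=1,\qquad
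\mathbb E\big[Uf_\sigma(U)^2\big]=\frac{\sigma^2-\theta^2+\theta^2(1-\sigma^2)}{2\sigma^2(1-\theta)}=A .$$
Applying (3) with $f_i=f_\sigma(u_i)$ gives
$$\mathbb E\phi_\sigma(u)\le A=\mathbb E\phi_\sigma(U). \tag{4}$$

*Step 3: averaging over the grid.* Since $0\le q\le2$, the measure
$$\rho=\frac{(2-q)\sigma^{q-3}\,d\sigma+(1-\theta^q)\,\delta_1}{1-\theta^2}$$
on $(\theta,1]$ is nonnegative. Put
$$\Phi=\int\sigma^2\phi_\sigma\,d\rho(\sigma),\qquad h=\int\sigma^2f_\sigma^2\,d\rho(\sigma).$$
Then $\Phi$ is locally Lipschitz and $\Phi'=-h$ almost everywhere. By (4), $\mathbb E\Phi(u)\le\mathbb E\Phi(U)$.

For $x\in(\theta,1]$,
$$h(x)=\rho([x,1])+\theta^2\rho((\theta,x))=\frac{x^{q-2}-\theta^q+\theta^2(\theta^{q-2}-x^{q-2})}{1-\theta^2}=x^{q-2}.$$
Also $h(\theta x)=\theta^{-2}h(x)$ for all $x>0$. So $h(x)=\theta^{-kq}x^{q-2}$ on $(\theta^{k+1},\theta^k]$ for each integer $k$.

It follows that $(\psi_q+\Phi)'=x^{q-2}-h$ is nonpositive on $(0,\theta)$, zero on $(\theta,1)$, and nonnegative on $(1,\infty)$. Thus $\psi_q+\Phi$ equals its global minimum $C$ throughout $[\theta,1]$. Hence
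$$\mathbb E\psi_q(u)\ge C-\mathbb E\Phi(u)\ge C-\mathbb E\Phi(U)=\mathbb E\psi_q(U).\qquad∎$$

### 2.3 Orders above 2

**Proposition 7.** *If $0<\theta<1$ and $2\le q\le\infty$, then $M_q\le c_qM_\infty$.*

*Proof.* Scale so that $M_\infty=1$. Then
$$\text{every nonzero }\nu\ge0\text{ has an index }j\text{ with }\nu_j>0\text{ and }(Z\nu)_j\ge|\nu|. \tag{5}$$
By Lemma 4 with $s=2$, it suffices to prove that
$$\mathbb E(u-y)_+\ge H(y):=\mathbb E(U-y)_+ \tag{6}$$
for every $p$ and every real $y$.

This is trivial for $y\ge1$. Proposition 5 gives $M_2\le c_2$, so $\mathbb Eu\ge\mathbb EU$, which proves (6) for $y\le\theta$.

For $y\in[\theta,1]$, we have
$$H(y)=\frac{(1-y)^2}{2(1-\theta)},\qquad \tau(y):=-H'(y)=\frac{1-y}{1-\theta},$$
and these satisfy
$$(1-\theta y)\tau(y)=1-y+2\theta H(y). \tag{7}$$
Put $L=2/(1-\theta)$. Suppose, for a contradiction, that
$$F(p,y)=e^{Ly}\Big(\sum_ip_i((Zp)_i-y)_+-H(y)\Big)$$
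has a negative minimum over probability vectors $p$ and $y\in[\theta,1]$.

To obtain optimality conditions, define $F_n$ by replacing $z_+$ with the $C^1$ function $\chi_n(z)=\int_0^z\min\{nw_+,1\}\,dw$. Then $F_n\to F$ uniformly. Let $(p^n,y^n)$ minimize $F_n$. Along a subsequence,
$$(p^n,y^n)\to(p,y),\qquad \chi_n'((Zp^n)_i-y^n)\to g_i\in[0,1].$$
The limit $(p,y)$ minimizes $F$. Put $u=Zp$, $G=\mathbb E(u-y)_+$ and $t=\sum_ip_ig_i$. Then $G<H(y)$, so $y<1$. Moreover, $g_i=1$ if $u_i>y$, and $g_i=0$ if $u_i<y$. Hence $\sum_ip_ig_iu_i=G+yt$.

For large $n$, the derivatives of $F_n$ at $(p^n,y^n)$ in the feasible directions $(0,1)$ and $(e_j-p^n,0)$ are nonnegative. In the limit they give
$$\tau(y)-t\ge L\,(H(y)-G)>0, \tag{8}$$
$$(u_j-y)_++\sum_ip_ig_iZ_{ij}\ge2G+yt\qquad\text{for every }j. \tag{9}$$

Set $\nu_i=(1-g_i)p_i$. By (8), $|\nu|=1-t>0$. Choose $j$ as in (5). Since $g_j<1$, we have $u_j\le y$. Now $\theta$-symmetry and (9) give
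$$1-t\le(Z\nu)_j=u_j-\sum_iZ_{ji}g_ip_i\le y-\theta(2G+yt).$$
That is, $(1-\theta y)t\ge1-y+2\theta G$. Subtracting this from (7) gives
$$(1-\theta y)(\tau(y)-t)\le2\theta\,(H(y)-G).$$
By (8), the left side is at least $(1-\theta)L\,(H(y)-G)=2(H(y)-G)$. Since $\theta<1$, this is a contradiction. ∎

Propositions 5–7 prove (1) for positive matrices:

- For $\theta=0$, use Proposition 5.
- For $0<\theta<1$ and $q\le2\le r$, Propositions 6 and 5 give $M_q/c_q\le M_2/c_2\le M_r/c_r$.
- For $0<\theta<1$, $q>2$ and $r=\infty$, use Proposition 7.
- A symmetric matrix is $\theta$-symmetric for every $\theta<1$, so the case $\theta=1$ follows by taking a limit.

## 3. Arbitrary kernels

Restricting to finite subsets is not enough, since $K$ may be infinite on the diagonal. We average over a finite partition instead, and add a diagonal term that forces bounded densities.

**Lemma 8.** *Consider a $\theta$-symmetric system. Let $0\le q<\infty$, $0<a<M_q(K)$, $b>0$ and $0<\varepsilon<1$. There is a positive $\theta$-symmetric matrix $Z$ with $M_q(Z)>a$ and the following property. Whenever $D^Z_\infty(p)\ge b$, some $\nu\in\mathcal P$ satisfies*
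$$D^K_r(\nu)\ge(1-\varepsilon)D^Z_r(p)\qquad\text{for all }r\in[0,\infty].$$

*Proof.* **Truncation.** Choose $\mu\in\mathcal P$ with $D_q(\mu)>a$. Let $E_N=\{K\mu\le N\}$ and $t_N=\mu(E_N)$, which is positive for large $N$. The measure $\mu_N=\mu(\cdot\mid E_N)$ satisfies $K\mu_N\le K\mu/t_N$.

If $q\ge1$, then $K\mu$ is finite almost everywhere, so $t_N\to1$. Conditioning on $E_N$ does not increase the means of $K\mu$, so $D_q(\mu_N)\ge t_ND_q(\mu)$. If $q<1$, then
$$D_q(\mu_N)^{1-q}\ge\int_{E_N}(K\mu)^{q-1}d\mu\longrightarrow D_q(\mu)^{1-q}.$$
Replacing $\mu$ by some $\mu_N$, we may therefore assume that $K\mu$ is essentially bounded. In particular, $K\in L^1(\mu\otimes\mu)$. By monotone convergence, fix $\eta>0$ with $m_q(K\mu+2\eta)<1/a$.

**Discretization.** Take a measurable partition $X_1,\dots,X_n$ with $\pi_i=\mu(X_i)>0$. Let $\bar K$ be the kernel whose value $\bar K_{ij}$ on $X_i\times X_j$ is the average of $K$ there. Rectangle step functions are dense in $L^1(\mu\otimes\mu)$, and averaging is a contraction. So $\delta=\|K-\bar K\|_1$ can be made arbitrarily small. Define
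$$Z_{ij}=\bar K_{ij}+\eta+\frac\eta{\pi_i}\mathbf 1_{i=j}.$$
This matrix is positive and $\theta$-symmetric. On $X_i$, we have $(Z\pi)_i=\bar K\mu+2\eta$. The function $\bar K\mu$ obeys the same upper bound as $K\mu$ and is within $\delta$ of it in $L^1(\mu)$. Hence $D_q^Z(\pi)>a$ when $\delta$ is small.

**Lifting.** Put $R=1/b$, and suppose $(Zp)_i\le R$ whenever $p_i>0$. The diagonal term gives $p_i/\pi_i\le R/\eta$. Thus $\nu_0=\sum_ip_i\,\mu(\cdot\mid X_i)$ has density at most $R/\eta$ with respect to $\mu$. Let $w=(Zp)_i$ on $X_i$, so that $\bar K\nu_0+\eta\le w\le R$ almost everywhere for $\nu_0$. By Markov's inequality,
$$\beta:=\nu_0\{K\nu_0>w\}\le\frac1\eta\int|K\nu_0-\bar K\nu_0|\,d\nu_0\le\frac{R^2\delta}{\eta^3}.$$
For small $\delta$, let $\nu$ be $\nu_0$ conditioned on $\{K\nu_0\le w\}$. Then $\nu\in\mathcal P$, and $K\nu\le w/(1-\beta)$ almost everywhere for $\nu$.

It remains to compare $m_r(w)$ under $\nu$ and under $\nu_0$. For $r\ge2$, the ratio is at most $(1-\beta)^{-1}$, because $\nu\le\nu_0/(1-\beta)$. For $r\le2$, the two expectations of $\psi_r(w)$ differ by at most $\beta R\eta^{r-2}$. Since $\psi_r'\ge R^{r-2}$ on $[\eta,R]$ and both means lie in that interval, the ratio is at most $1+\beta(R/\eta)^3$. These bounds tend to $1$ as $\delta\to0$, uniformly in $p$ and $r$. ∎

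**Corollary 9.**

(i) *Let $q<r$ and $0<C<\infty$. If $M_q\le CM_r$ holds for all positive $\theta$-symmetric matrices, it holds for all $\theta$-symmetric systems.*

(ii) *Let $(s,\theta)$ be as in Proposition 5. For every $\theta$-symmetric system with $0<M_s<\infty$ and every $\varepsilon>0$, some $\nu\in\mathcal P$ satisfies*
$$D_r(\nu)\ge(1-\varepsilon)\frac{c_r}{c_s}M_s\qquad(s\le r\le\infty).$$

*Proof.* (i) We may assume $M_q(K)>0$. Apply Lemma 8 with $0<a<M_q(K)$ and $b=a/(Cc_r(0))$. Then $M_r(Z)>a/C$. If $r<\infty$, let $p$ maximize $D_r^Z$. Proposition 5 with $\theta=0$ gives $D_\infty^Z(p)\ge b$. If $r=\infty$, choose any $p$ with $D^Z_\infty(p)>a/C=b$. In both cases, lifting $p$ gives $M_r(K)\ge(1-\varepsilon)a/C$. Let $a\uparrow M_q(K)$ and $\varepsilon\downarrow0$.

(ii) Apply Lemma 8 with $q=s$, with $a$ close to $M_s$, and with $b=a/c_s$. Lift a maximizer of $D_s^Z$ and use Proposition 5. ∎

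**Proof of Theorem 1.** The inequalities follow from Section 2 and Corollary 9(i).

For sharpness, take $X=[0,1]$ and
$$K(x,y)=\begin{cases}1,&y\le x,\\ \theta,&y>x.\end{cases} \tag{10}$$
Then $K\mu(x)=\theta+(1-\theta)\mu([0,x])$. If $x$ is the $\omega$-quantile of $\mu$, then $\mu([0,x])\ge\omega$. So $K\mu$ stochastically dominates $U$, and has the same law as $U$ when $\mu$ is Lebesgue measure. Hence $M_q=c_q$ for every $q$, and the upper bound in (1) is attained.

Now restrict $K$ to $\{1/n,\dots,n/n\}$. We still have $M_q\le c_q$. For the uniform distribution, $K\mu$ has the law of $\theta+(1-\theta)\lceil n\omega\rceil/n$. Thus $M_\infty=1$, and $M_q\to c_q$ for finite $q$ by dominated convergence. Finally, $K=e^{-d}$, where $d(x,y)$ is $0$ for $y\le x$ and $\log(1/\theta)\in[0,\infty]$ otherwise. This $d$ satisfies the triangle inequality. ∎

Since $c_0(\theta)\to\infty$ as $\theta\to0$, no finite constant exists in the excluded case $(q,\theta)=(0,0)$.

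**Proof of Corollary 3.** The first assertion is Theorem 1 with $\theta=1$.

Suppose $0<M<\infty$ and $D_q(\mu)=M$ for some $q>0$. By monotonicity, $D_0(\mu)=D_{q'}(\mu)=M$, where $q'=\min\{q,1/2\}$. The equality case of Jensen's inequality shows that $K\mu=1/M$ almost everywhere. So $\mu$ maximizes all orders.

In the compact case, the Stone–Weierstrass theorem shows that a continuous kernel is jointly measurable and has weak\*-continuous energy $\mu\mapsto\int K\mu\,d\mu$. For an increasing limit of such kernels, the energy is lower semicontinuous. It therefore attains its minimum, which gives a maximizer $\mu$ of $D_2$. If $0<M<\infty$, we are done. If $M=\infty$, then $K\mu=0$ almost everywhere, so every $D_q(\mu)$ is infinite. If $M=0$, every measure is maximizing. ∎

## 4. Simultaneous maximization

For part (c) of Theorem 2 we need one more comparison.

**Lemma 10.** *Let $0<\theta<1$, $0<k<1$ and $0<\delta<2^{-1/k}$. Put $L=\log(1/(\theta\delta^2))$. Every $\theta$-symmetric system satisfies*
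$$c_k(0)\,M_0\le L\,(1-2\delta^k)^{-1/(1-k)}M_k .$$

*Proof.* By Corollary 9(i), it suffices to treat a positive matrix $Z$. Fix $p$ and put $\lambda=\theta\delta^2$. Choose $\sigma$ at random, with $\log\sigma$ uniform on $[-L,0]$. Let $f_i$ be the reciprocal of the least element of $\sigma\lambda^{\mathbb Z}$ that is at least $u_i$. Put
$$v_i=f_iu_i,\qquad \nu_i=f_ip_i=\frac{p_i}{u_i}v_i,\qquad R_i=\sum_{j:\,f_j>f_i}Z_{ij}\nu_j .$$
Each $v_i$ has density $1/(Lv)$ on $(\lambda,1]$, and $(Z\nu)_i\le v_i+R_i$. Since $f_j>f_i$ implies $f_i\le\lambda f_j$,
$$\sum_i\nu_iR_i\le\frac\lambda\theta\sum_j\nu_jf_j\sum_iZ_{ji}p_i=\delta^2\sum_j\nu_jv_j\le\delta^2|\nu| .$$
For $v\ge\delta$ and $R\ge0$, convexity gives $(v+R)^{k-1}\ge v^{k-1}-\delta^{k-2}R$. Therefore
$$M_k^{1-k}|\nu|^k\ge\sum_i\nu_i(Z\nu)_i^{k-1}\ge\sum_i\frac{p_i}{u_i}v_i^k\mathbf 1_{v_i\ge\delta}-\delta^k|\nu| .$$

Put $T=D_0(p)/L$ and average over $\sigma$. The average of $|\nu|$ is at most $T$, and the average of the last sum is $T(1-\delta^k)/k$. By Jensen's inequality,
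$$M_k^{1-k}T^k\ge T\,\frac{1-2\delta^k}{k}.$$
Rearrange, using $c_k(0)=k^{-1/(1-k)}$, and take the supremum over $p$. ∎

**Proof of Theorem 2.**

*Upper bounds.* Fix a $\theta$-symmetric system with $0<M_\infty<\infty$. Let $(k,\vartheta)$ be either $(2,\theta)$, or $(k,0)$ with $0<k<\infty$. Suppose $s\le k$. We claim that
$$\inf_\mu\operatorname{loss}_s(\mu)\le\max\left\{\frac{M_s}{M_k},\ \sqrt{c_k(\vartheta)\frac{M_s}{M_k}}\right\}. \tag{11}$$

Near-maximizers of $D_\infty$ show that the infimum is at most $M_s/M_\infty$.

Next take $\nu$ from Corollary 9(ii), with parameters $(k,\vartheta)$. For $s\le q\le k$, we have $D_q(\nu)\ge(1-\varepsilon)M_k$ and $M_q\le M_s$. For $q\ge k$, we have
$$D_q(\nu)\ge(1-\varepsilon)\frac{c_q(\vartheta)}{c_k(\vartheta)}M_k,\qquad M_q\le c_q(\vartheta)M_\infty,$$
the latter by Theorem 1. So the infimum is also at most
$$\max\{M_s/M_k,\ c_k(\vartheta)M_\infty/M_k\}.$$
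The smaller of $M_s/M_\infty$ and $c_k(\vartheta)M_\infty/M_k$ is at most their geometric mean. This proves (11).

For (a), take $(k,\vartheta)=(2,\theta)$ and use $M_s/M_2\le c_s/c_2$. For (b), take $(k,\vartheta)=(s,0)$.

For (c), put $\ell=\log(1/\theta)$, $k=\ell^{-1/2}$ and $\delta=\ell^{-\sqrt\ell}$. Then $\delta^k=1/\ell$ and $L=\ell+2\sqrt\ell\log\ell$. Lemma 10 gives
$$c_k(0)\,M_0/M_k\le(1+o(1))\,\ell,$$
uniformly over systems. Since $c_k(0)\ge1/k=\sqrt\ell$, both terms of (11), with $\vartheta=0$, are at most $(1+o(1))\sqrt\ell$.

*Lower bounds.* For $0<a\le1$, let $K_a$ be the kernel (10) with the single value $K(0,0)$ changed to $a$. It is still $\theta$-symmetric. The point mass $\delta_0$ has diversity $1/a$ at every order. Every other probability measure gives positive mass to $(0,1]$, and has $D_\infty=1$ by the quantile argument following (10). Thus $M_\infty(K_a)=1/a$, and
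$$\Gamma_s(\theta)\ge\min\{1/a,\ aM_s(K_a)\}. \tag{12}$$
Lebesgue measure shows that $M_s(K_a)\ge c_s$. Taking $a=c_s^{-1/2}$ gives $\Gamma_s(\theta)\ge\sqrt{c_s}$. This proves the lower bounds in (a), (b) and (c).

*The equality criterion.* If $c_s\le c_2^2$, the two bounds in (a) coincide. Suppose instead that $c_s>c_2^2$, so that $a=c_s^{-1/2}<(1+\theta)/2$. Let $\mu_t$ be $t\delta_0$ plus Lebesgue measure on $(t,1]$. Since $\theta>0$, Taylor expansion gives
$$\begin{aligned}
\int\psi_s(K_a\mu_t)\,d\mu_t-\mathbb E\psi_s(U)
&=t\,\psi_s(\theta+(a-\theta)t)-\int_0^t\psi_s(\theta+(1-\theta)x)\,dx\\
&=\theta^{s-2}\Big(a-\frac{1+\theta}2\Big)t^2+O(t^3).
\end{aligned}$$
This is negative for small $t>0$, so $M_s(K_a)>c_s$. Decreasing $a$ does not decrease $M_s(K_a)$. After a sufficiently small decrease, both terms in (12) exceed $\sqrt{c_s}$. Hence $\Gamma_s(\theta)>\sqrt{c_s}$.

*The stated ranges.* If $s\ge1/2$, then
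$$c_s\le c_{1/2}=\frac4{(1+\sqrt\theta)^2}\le c_2^2 .$$
For any $s$, we have $c_s\le c_0$. For $\theta<1$, the inequality $c_0\le c_2^2$ is equivalent to
$$g(\theta):=\frac{4(1-\theta)}{(1+\theta)^2}+\log\theta\ge0 .$$
Since
$$g'(\theta)=\frac{(\theta-1)(\theta^2+8\theta-1)}{\theta(1+\theta)^3},$$
the function $g$ first increases and then decreases on $(0,1)$. Also $g(1)=0$ and
$$g(1/41)=\frac{1640}{441}-\log41>3.718-3.714>0 .$$
So $g\ge0$ on $[1/41,1]$. ∎

## 5. What remains open

For $0<\theta<1$, Theorem 1 gives the optimal comparison of every order with $2$ and with $\infty$. I have not determined the optimal bound on $M_q/M_r$ when $q<r<2$ or $2<q<r<\infty$. It is at least $c_q/c_r$, and at most $c_q/c_2$ and $c_q$ respectively. The exact value of $\Gamma_s(\theta)$ for $\theta>0$ also remains open when $c_s>c_2^2$ or $2<s<\infty$.

## References

1. T. Leinster and C. A. Cobbold, Measuring diversity: the importance of species similarity, *Ecology* 93 (2012), 477–489.
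2. T. Leinster and M. W. Meckes, Maximizing diversity in biology and beyond, *Entropy* 18 (2016), 88. Numbering follows arXiv:1512.06314.
3. T. Leinster, A maximum entropy theorem with applications to the measurement of biodiversity, arXiv:0910.0906.
4. T. Leinster and E. Roff, The maximum entropy of a metric space, *Q. J. Math.* 72 (2021), 1271–1309.
5. B. Fuglede, On the theory of potentials in locally compact spaces, *Acta Math.* 103 (1960), 139–215.
6. I. E. Verbitsky, Sublinear equations and Schur's test for integral operators, arXiv:1709.02856.
7. N. Alon, N. Cesa-Bianchi, O. Dekel and T. Koren, Online learning with feedback graphs: beyond bandits, *COLT* 2015; arXiv:1502.07617.
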